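\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\SF}{\mathit{SF}}
\newcommand{\SOL}{\mathrm{SOL}}
\newcommand{\Cs}{\mathcal{C}}
\newcommand{\Gs}{\mathcal{G}}
\newcommand{\Os}{\mathcal{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dn}{\mathord{\downarrow}}
\newcommand{\Yes}{\mathit{Yes}}
\newcommand{\No}{\mathit{No}}
\newcommand{\head}[1]{\medskip\noindent\textbf{\sffamily #1}}

\title{When is the star-free closure of group languages decidable?}
\author{Claude}
\date{Autonomous unpublished manuscript}

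\begin{document}
\maketitle

\begin{abstract}
Place and Zeitoun proved that the star-free closure $\SF(\Gs)$ of a prevariety $\Gs$ of group languages has decidable covering when $\Gs$ has decidable separation. We replace this hypothesis by one that is necessary and sufficient. For every such $\Gs$, membership, separation and covering for $\SF(\Gs)$ are Turing equivalent to one another, and to a simple counting problem for $\Gs$.

We then settle these problems for each class $\SOL_k$ of languages recognized by solvable groups of derived length at most $k$. Only the cases $k\le 1$ were known. Separation by metabelian group languages ($k=2$) is undecidable, and yet their star-free closure has decidable covering. For all $k\geq 3$, even membership in $\SF(\SOL_k)$ is undecidable. In logical terms, one cannot decide whether a regular language is first-order definable with predicates that nest modular counting three times.
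\end{abstract}

\section{Introduction}

\head{Context.}
Sch\"utzenberger~\cite{Sch} showed how to decide whether a regular language is star-free. A theorem of Henckell~\cite{Hen} gives more: one can decide whether two regular languages are separated by a star-free one, and solve the still more general covering problem. Place and Zeitoun~\cite{PZ} extended these results to the \emph{star-free closure} operator. It turns a class $\Cs$ into the least class $\SF(\Cs)$ that contains $\Cs$ and the finite languages and is closed under Boolean operations and concatenation.

The most important inputs are the prevarieties $\Gs$ of group languages. For these, $\SF(\Gs)$ is the class defined by first-order logic with the order and, for each $L\in\Gs$, a unary predicate testing whether the prefix before a position lies in $L$ \cite[Corollary~6.6]{PZ}. The main algorithmic theorem of~\cite{PZ} says that $\SF(\Gs)$-covering is decidable as soon as $\Gs$-separation is. The guiding question of that paper is which property of the input class makes its closure decidable. Separation is a sufficient condition, and the paper does not say whether it is necessary.

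A second question is how far the applications extend. Let $\SOL_k$ consist of the languages recognized by finite solvable groups of derived length at most $k$. The class $\SOL_0$ is trivial, and $\SOL_1$ counts letters modulo integers. In general, $\SOL_{k+1}$ is obtained from $\SOL_k$ by allowing one to count, modulo an integer, the occurrences of a letter preceded by a prefix in a given language of $\SOL_k$~\cite{Str}. Thus $\SF(\SOL_k)$ is first-order logic with $k$ nested levels of modular counting in its predicates. The cases $k=0$ and $k=1$ are treated in~\cite{PZ}.

\head{Contributions.}
We answer both questions. First, we introduce the \emph{$\Gs$-counting problem}. Its input is a finite list of words with weights modulo a prime. It asks whether a group from $\Gs$ can recover the total weight of any product of these words. We prove the following for every group prevariety $\Gs$ (Theorem~\ref{thm:main}):
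\begin{quote}
$\Gs$-counting, $\SF(\Gs)$-membership, $\SF(\Gs)$-separation and $\SF(\Gs)$-covering are Turing equivalent.
\end{quote}
Covering is usually regarded as much harder than membership. For these classes, any membership algorithm already yields a covering algorithm.

Second, we determine what happens along the whole derived series (Theorem~\ref{thm:sol}). The last two rows of the following table are new.
\begin{center}
\begin{tabular}{c|ccc}
 & $\SOL_k$-separation & $\SF(\SOL_k)$-membership & $\SF(\SOL_k)$-covering\\\hline
$k\le 1$ & decidable & decidable & decidable\\
$k=2$ & undecidable & decidable & decidable\\
$k\ge 3$ & undecidable & undecidable & undecidable
\end{tabular}
\end{center}
The second row shows that the hypothesis of~\cite{PZ} is not necessary: star-free closure can turn a class with undecidable separation into one with decidable covering. The third row shows that Sch\"utzenberger's theorem has no effective analogue for a natural extension of first-order logic.

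\head{Related work.}
Auinger and Steinberg~\cite{AS} proved that Mal'cev products, of which star-free closure is an instance, need not preserve decidability. They use classes of solvable groups built for that purpose, one of which consists of metabelian groups. Our classes are each defined by a single standard group law.

Our covering algorithm starts from the characterization of optimal imprints in~\cite{PZ}. It exploits the fact that, for regular elements of a monoid, questions about group kernels reduce to closures of finitely generated subgroups. This principle is known; see Steinberg~\cite{Ste}. For metabelian groups, these closures are decidable by work of Coulbois~\cite{Cou} and of Marion, Silva and Tracey~\cite{MST}.

Two undecidability results are close to ours. They concern rational subsets of free metabelian groups (Lohrey and Steinberg~\cite{LS}) and subgroups of free solvable groups of derived length three (Umirbaev~\cite{Umi}). Both are about exact membership, whereas we need undecidability with respect to \emph{finite quotients}. Our reductions use three classical ideas: Conway's simulation of machines by affine maps~\cite{Con}, Bennett's use of a history to get reversibility~\cite{Ben}, and the method of recursively inseparable sets and nilpotent finite quotients, as in Kharlampovich~\cite{Kha}.

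\head{Organization.}
Section~\ref{sec:prelim} fixes terminology. Section~\ref{sec:count} introduces counting and proves the equivalence theorem. Section~\ref{sec:sol} states the classification for $\SOL_k$ and prepares the reductions. Both reductions start from the problem of Section~\ref{sec:lattice}. They are presented in Section~\ref{sec:two} for $k=2$ and in Section~\ref{sec:three} for $k\ge3$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Classes and decision problems}

Let $A$ be a finite alphabet. A \emph{prevariety} is a class of regular languages over $A$ that contains $\emptyset$ and is closed under Boolean operations and under left and right quotients by words. We consider three problems for a class $\Cs$. All input languages are regular.
\begin{itemize}
\item \emph{Membership} asks whether $L\in\Cs$.
\item \emph{Separation} asks whether some $K\in\Cs$ contains $L_1$ and is disjoint from $L_2$.
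\item \emph{Covering} asks, given $L$ and a finite set $\mathbf L$ of languages, whether $L$ is contained in a finite union of languages of $\Cs$, each of which is disjoint from some member of $\mathbf L$.
\end{itemize}
For a prevariety, each problem reduces to the next one \cite[Section~2.2]{PZ}.

In a finite monoid, $s^\omega$ denotes the idempotent power of $s$. We call $g$ a \emph{group element} if $g^{\omega+1}=g$. Its positive powers then form a cyclic group with identity $g^\omega$, whose size is the \emph{order} of $g$.

Two disjoint sets are \emph{recursively inseparable} if no decidable set contains the first and is disjoint from the second.

\subsection{Group languages}

A \emph{group prevariety} is a prevariety $\Gs$ whose languages are all recognized by finite groups. A \emph{$\Gs$-morphism} is a surjective morphism $\eta$ from $A^*$ onto a finite monoid that recognizes only languages of $\Gs$. This monoid is a group, and any finitely many languages of $\Gs$ are recognized by a single $\Gs$-morphism \cite[Proposition~2.4 and Lemma~3.5]{PZ}. This has two consequences. Finitely many $\Gs$-morphisms always factor through a common one. Also, $\{\eps\}$ is $\Gs$-separable from $L$ if and only if $1\notin\eta(L)$ for some $\Gs$-morphism $\eta$.

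We need the following property of star-free closure. It follows from \cite[Propositions 2.3, 3.2 and~3.3]{PZ}.

\begin{fact}\label{fct:aper}
Let $\Gs$ be a group prevariety and $L\in\SF(\Gs)$. There is a $\Gs$-morphism $\eta$ such that, whenever $\eta(u)=1$, the language $L$ contains either all large enough powers of $u$ or none of them.
\end{fact}

We write $F(A)\supseteq A^*$ for the free group on $A$, and extend morphisms into groups from $A^*$ to $F(A)$. Commutators are $[g,h]=ghg^{-1}h^{-1}$. Finite groups of derived length at most $k$ are closed under subgroups, quotients and finite products. Hence $\SOL_k$ is a group prevariety, and the $\SOL_k$-morphisms are the morphisms onto such groups.

\section{The counting problem}\label{sec:count}

\subsection{Definition and main theorem}

A \emph{weighted set} consists of a prime $q$ and a finite set $W\subseteq F(A)\times\Z/q\Z$. It is \emph{positive} if $W\subseteq A^*\times\Z/q\Z$. We write $\langle W\rangle$ for the subgroup that it generates. A morphism $\eta$ from $F(A)$ to a finite group \emph{counts} $W$ when
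\[
 \text{for all } (w,c)\in\langle W\rangle,\qquad \eta(w)=1\ \Longrightarrow\ c=0 .
\]
Equivalently, $c$ is a function of $\eta(w)$ on $\langle W\rangle$. Since submonoids of finite groups are subgroups, it suffices to check the condition on products of elements of $W$, without inverses. We say that $W$ is \emph{$\Gs$-countable} if some $\Gs$-morphism counts it. The \emph{$\Gs$-counting problem} asks whether a given positive weighted set is $\Gs$-countable.

\begin{example}
Let $q=3$ and $W=\{(ab,1),(ba,0)\}$. No abelian group counts $W$, as it identifies $ab$ with $ba$. The non-abelian group of order $27$ and exponent $3$ counts $W$, with $a$ and $b$ mapped to two generators. Thus $W$ is $\SOL_2$-countable but not $\SOL_1$-countable.
\end{example}

\begin{remark}\label{rem:sep}
Counting reduces to separation. Indeed, a positive $W$ is $\Gs$-countable if and only if $\{\eps\}$ is $\Gs$-separable from the regular language of all products with nonzero total weight.
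\end{remark}

\begin{theorem}\label{thm:main}
Let $\Gs$ be a group prevariety. The following problems are Turing equivalent:
\begin{enumerate}
\item $\Gs$-counting,
\item $\SF(\Gs)$-membership,
\item $\SF(\Gs)$-separation,
\item $\SF(\Gs)$-covering.
\end{enumerate}
\end{theorem}

We discuss a consequence before giving the proof. The \emph{$\Gs$-closure} of a subgroup $H\le F(A)$ is the set of all $w\in F(A)$ such that $\eta(w)\in\eta(H)$ for every $\Gs$-morphism $\eta$.

\begin{corollary}\label{cor:closure}
Let $\Gs$ be a group prevariety. If membership in the $\Gs$-closure of a given finitely generated subgroup of $F(A)$ is decidable, then $\SF(\Gs)$-covering is decidable.
\end{corollary}

\begin{proof}
We decide whether $W$ is $\Gs$-countable. This is the case if all weights are zero. Otherwise, fix $(v,c_0)\in W$ with $c_0\ne0$ and let $H=\{w\mid (w,0)\in\langle W\rangle\}$. By Schreier's lemma, $H$ is generated by the words $v^iwv^{-j}$ with $(w,c)\in W$, $0\le i,j<q$ and $ic_0+c=jc_0$. As $q$ is prime, $\eta$ fails to count $W$ exactly when $\langle W\rangle$ contains some $(w,c_0)$ with $\eta(w)=1$. This means that $\eta(v)\in\eta(H)$. Hence $W$ is $\Gs$-countable if and only if $v$ is outside the $\Gs$-closure of $H$.
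\end{proof}

For metabelian groups, the hypothesis of Corollary~\ref{cor:closure} is a theorem of \cite[Section~4.2]{MST}, which builds on~\cite{Cou}. It also holds for nilpotent groups of class at most $c$: in a finitely generated nilpotent group, every subgroup is closed in the profinite topology and has decidable membership~\cite{Mal}.

\begin{corollary}\label{cor:meta}
Covering is decidable for $\SF(\SOL_2)$. For every $c$, it is also decidable for the star-free closure of the languages recognized by nilpotent groups of class at most $c$.
\end{corollary}

We turn to the proof of Theorem~\ref{thm:main}. It suffices to reduce (1) to (2) and (4) to (1). We fix $\Gs$ for the rest of the section.

\subsection{From counting to membership}

Let $W$ be a positive weighted set. We may add $(\eps,0)$ to it. If some word has two different weights, then $W$ is not countable. Otherwise, $W$ is the graph of a map $c:U\to\Z/q\Z$, where $U\subseteq A^*$ is finite and contains $\eps$.

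We build a language that belongs to $\SF(\Gs)$ exactly when $W$ is countable. Products of words of $U$ may be hard to parse, so we first change generators. There are two cases.

\head{Case 1: two words of $U$ do not commute.}
Let $N$ be the maximal length of a word in $U$. We use the following marker.

\begin{lemma}\label{lem:marker}
One can compute $m\in U^*$ such that $|m|\ge3N$ and $m$ has no period $p$ with $0<p\le 2|m|/3$.
\end{lemma}

\begin{proof}
Choose $u,v\in U$ with $uv\ne vu$ and let $\ell=|uv|$. The set $\{uv,vu\}^n$ contains $2^n$ words, all of length $n\ell$. One that has a period $p\le2n\ell/3$ is determined by $p$ and its first $\lceil2n/3\rceil$ blocks. So there are at most $n\ell\,2^{\lceil 2n/3\rceil}$ such words, which is less than $2^n$ for large $n$. Exhaustive search finds $m$.
\end{proof}

Let $X=mU$. In a product $mu_1\cdots mu_r$ with $u_i\in U$, the only occurrences of $m$ are the $r$ displayed ones. Indeed, consecutive displayed occurrences start at most $4|m|/3$ letters apart, and at most $|m|/3$ letters follow the last one. Any other occurrence would therefore start within distance $2|m|/3$ of a displayed one, and this distance would be a period of $m$. It follows that words of $X^*$ factorize uniquely and that
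\[
 X^*=\{\eps\}\cup\Bigl(mA^*\setminus A^*m\bigl(A^*\setminus(U\cup UmA^*)\bigr)\Bigr).
\]
In particular, $X^*$ is star-free.

Let $c_m$ be the total weight of some factorization of $m$ over $U$, and let $W'=\{(mu,c_m+c(u))\mid u\in U\}$. Since $\eps\in U$, we have $\langle W'\rangle=\langle W\rangle$. Through $W'$, each word of $X^*$ receives a unique weight. Let $L$ be the regular language of words of $X^*$ with weight zero.

If a $\Gs$-morphism $\eta$ counts $W$, then $L=X^*\cap\eta^{-1}(\eta(L))$, so $L\in\SF(\Gs)$. Conversely, assume that $L\in\SF(\Gs)$ and take $\eta$ from Fact~\ref{fct:aper}. If $\eta$ did not count $W'$, some $u\in X^*$ would have $\eta(u)=1$ and nonzero weight. Then $u^n\in L$ if and only if $q$ divides $n$, a contradiction.

\head{Case 2: all words of $U$ commute.}
If $U=\{\eps\}$, then $W$ is countable. Otherwise, the words of $U$ are powers of one primitive word $z$, and we compute $\langle W\rangle$ as a subgroup of $\Z\times\Z/q\Z$. If it contains $(\eps,c)$ with $c\neq0$, then $W$ is not countable. If not, it is generated by a single pair $(z^d,c)$ with $d\ge1$. When $c=0$, the set $W$ is countable.

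Assume that $c\neq0$, and let $r$ be the least power of $q$ that does not divide $d$. Then $\eta$ counts $W$ if and only if $q$ divides the order of $\eta(z)^d$, that is, if and only if $r$ divides the order of $\eta(z)$. Let $L=(z^r)^*$. Since $z$ is primitive, $z^*$ is star-free~\cite{MP}.

If a $\Gs$-morphism $\eta$ counts $W$, then $L=z^*\cap\eta^{-1}(\eta(L))\in\SF(\Gs)$. Conversely, assume that $L\in\SF(\Gs)$. Take $\eta$ from Fact~\ref{fct:aper} and let $o$ be the order of $\eta(z)$. Infinitely many powers of $z^o$ lie in $L$, so all large ones do. Hence $r$ divides $o$, and $\eta$ counts $W$. This completes the reduction from (1) to (2).

\subsection{From covering to counting}

We first recall what we need from~\cite{PZ}. Let $(R,+,\cdot)$ be a finite semiring in which $r+r=r$. It is ordered by $r\le s$ when $r+s=s$, and both operations are monotone. For $S\subseteq R$, let $\dn S$ be the set of elements below some element of $S$.

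Let $\rho:A^*\to(R,\cdot)$ be a morphism. For $S\subseteq R$, we view $S$ as a set of new letters and define two morphisms on $(A\uplus S)^*$. The morphism $\rho_S$ into $R$ extends $\rho$ and maps each $s\in S$ to itself. The morphism $\pi$ into $A^*$ erases the letters of $S$. Let $K(S)$ be the set of all $r\in R$ such that
\[
 \text{for every $\Gs$-morphism $\eta$, some $w\in(A\uplus S)^*$ satisfies }\rho_S(w)=r\text{ and }\eta(\pi(w))=1 .
\]
The set $K(S)$ is a submonoid of $R$ that contains $S$, and it increases with $S$. Call $S$ \emph{complete} if $\dn S=S$, $K(S)\subseteq S$, and $r^\omega+r^{\omega+1}\in S$ for all $r\in S$.

\begin{theorem}[{\cite[Theorem~10.8, Propositions~8.8 and~10.5]{PZ}}]\label{thm:pz}
$\SF(\Gs)$-covering reduces to computing, from $R$ and $\rho$, the set $\dn\rho_{S_*}((A\uplus S_*)^*)$, where $S_*$ is the least complete subset of $R$.
\end{theorem}

\begin{remark}
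In~\cite{PZ}, the condition $K(S)\subseteq S$ is replaced by closure under multiplication and under a ``$\Gs$-operation''. By \cite[Lemma~10.3]{PZ}, this operation adds $r$ when $\{\eps\}$ is not $\Gs$-separable from the set of words $a_1\cdots a_n$ such that $r\in S\rho(a_1)S\cdots S\rho(a_n)S$, the empty product being $\{1\}$. Both definitions force $S$ to be a submonoid. For a submonoid $S$ and $r\notin S$, this set of words is $\pi(\rho_S^{-1}(r))$. So the definitions agree.
\end{remark}

The algorithm of~\cite{PZ} computes $S_*$, which requires $\Gs$-separation. We avoid computing it. Let $T$ be the least subset of $R$ such that
\begin{equation}\label{eq:T}
 g^\omega+g\in T\quad\text{for every group element $g\in K(T)$ of prime order.}
\end{equation}

\begin{lemma}\label{lem:prime}
We have $S_*=\dn K(T)$.
\end{lemma}

\begin{lemma}\label{lem:oracle}
Given $S\subseteq R$ and a group element $g$ of prime order, one can compute a positive weighted set that is $\Gs$-countable if and only if $g\notin K(S)$.
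\end{lemma}

Let us see why these lemmas suffice. By Lemma~\ref{lem:oracle}, an oracle for $\Gs$-counting lets us compute $T$, by starting from $\emptyset$ and applying \eqref{eq:T} until nothing changes. We have $T\subseteq K(T)\subseteq\rho_T((A\uplus T)^*)$. Therefore, Lemma~\ref{lem:prime} gives
\[
 \dn\rho_{S_*}((A\uplus S_*)^*)=\dn\rho_T((A\uplus T)^*).
\]
The right-hand side is computable from $T$, and Theorem~\ref{thm:pz} concludes the reduction.

\begin{proof}[Proof of Lemma~\ref{lem:prime}]
The set $S_*$ satisfies \eqref{eq:T}. Hence $T\subseteq S_*$ and $\dn K(T)\subseteq S_*$. For the converse, we show that $S=\dn K(T)$ is complete. Clearly $\dn S=S$.

Let $r\in K(S)$ and let $\eta$ be a $\Gs$-morphism. Choose $w\in(A\uplus S)^*$ with $\rho_S(w)=r$ and $\eta(\pi(w))=1$. Each letter $s\in S$ of $w$ is below an element of $K(T)$. We may thus replace it by a word over $A\uplus T$ whose value is at least $s$ and which $\eta\circ\pi$ maps to $1$. This gives $w'\in(A\uplus T)^*$ with $\rho_T(w')\ge r$ and $\eta(\pi(w'))=1$.

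Suppose that no $r'\ge r$ belongs to $K(T)$. Each such $r'$ is then excluded by some $\Gs$-morphism. These finitely many morphisms factor through a common $\eta$, which contradicts the previous paragraph. Hence $r\in S$, and $K(S)\subseteq S$.

Next, we show that $h^\omega+h\in S$ for every group element $h\in K(T)$. We use induction on the order $n$ of $h$. Let $e=h^\omega$. If $n=1$, then $e+h=h\in S$. Otherwise, let $q$ be a prime dividing $n$ and let $g=h^{n/q}$. Then $g\in K(T)$ has order $q$, so $e+g\in T$. Consequently,
\[
 t=(e+g)^{q-1}=e+g+\dots+g^{q-1}\in K(T).
\]
The element $t$ is idempotent, commutes with $h$, and satisfies $gt=t$. Thus $(ht)^{n/q}=t$ and $t(ht)=ht$. So $ht\in K(T)$ is a group element with identity $t$ and order less than $n$. Induction gives $t+ht\in S$. Since $e\le t$, we have $e+h\le t+ht$, whence $e+h\in S$.

Finally, let $r\in S$ and choose $r'\in K(T)$ above $r$. The element $h=(r')^{\omega+1}$ is a group element of $K(T)$, and $r^\omega+r^{\omega+1}\le h^\omega+h\in S$.
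\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:oracle}]
Let $q$ be the order of $g$. Let $X$ be the set of words $w\in(A\uplus S)^*$ such that $\rho_S(w)=g^i$ for some $i\geq1$, and for such $w$ let $c(w)=i\bmod q$. Then $X$ is closed under concatenation and $c$ is additive. Define
\[
 W=\{(\pi(w),c(w))\mid w\in X,\ |w|<2|R|\}.
\]
We show by induction on $|w|$ that $(\pi(w),c(w))\in\langle W\rangle$ for all $w\in X$. If $|w|\ge2|R|$, write $w=xyz$ with $y\ne\eps$, $|xy|\le|R|$ and $\rho_S(x)=\rho_S(xy)$. Choose $z'$ with $|z'|<|R|$ and $\rho_S(z')=\rho_S(z)$. The words $xyz'$, $xz'$ and $xz$ are shorter than $w$ and have the same value as $w$. In the free group, $w=(xyz')(xz')^{-1}(xz)$. This proves the claim.

It follows that $\eta$ fails to count $W$ if and only if some $w\in X$ has $\eta(\pi(w))=1$ and $c(w)\ne0$. Replacing $w$ by a power, we may require $c(w)=1$, which means $\rho_S(w)=g$. Hence no $\Gs$-morphism counts $W$ if and only if $g\in K(S)$.
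\end{proof}

\section{Solvable groups of bounded derived length}\label{sec:sol}

\subsection{Classification}

\begin{theorem}\label{thm:sol}
\leavevmode
\begin{enumerate}
\item For $k\le2$, covering is decidable for $\SF(\SOL_k)$ over every alphabet.
\item For each $k\ge2$, there is an alphabet over which $\SOL_k$-separation is undecidable.
\item For each $k\ge3$, there is an alphabet over which $\SF(\SOL_k)$-membership is undecidable.
\end{enumerate}
\end{theorem}

The first assertion is in~\cite{PZ} for $k\le1$, and is Corollary~\ref{cor:meta} for $k=2$. The other two follow from the next propositions, together with Theorem~\ref{thm:main} and Remark~\ref{rem:sep}.

\begin{proposition}\label{prop:two}
Over some alphabet, $\SOL_2$-separation is undecidable.
\end{proposition}

\begin{proposition}\label{prop:three}
For each $k\ge3$, there is an alphabet over which $\SOL_k$-counting is undecidable.
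\end{proposition}

In both proofs, it is convenient to use inverses, and to have letters that are forced to lie deep in the derived series. We now show that this is allowed.

\subsection{Graded alphabets}

Fix $k\geq 1$. A \emph{graded alphabet} is a finite set $Z$ in which each letter has a \emph{level} in $\{0,\dots,k-1\}$. A \emph{filtered group} is a finite group $E$ with normal subgroups
\[
 E=E_0\supseteq E_1\supseteq\dots\supseteq E_k=\{1\}
\]
such that each $E_i/E_{i+1}$ is abelian. An \emph{assignment} is a morphism from $F(Z)$ to a filtered group that maps every letter of level $i$ into $E_i$.

\begin{lemma}\label{lem:graded}
For every graded alphabet $Z$, there are an alphabet $B$ and a morphism $\theta:F(Z)\to F(B)$ with the following properties.
\begin{enumerate}
\item If $\beta$ is a morphism from $F(B)$ to a finite group of derived length at most $k$, then $\beta\circ\theta$ is an assignment for the derived series of this group.
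\item For every assignment $\eta$, there is such a morphism $\beta$ with $\ker(\beta\circ\theta)\subseteq\ker\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
If all levels are zero, take $B=Z$. Otherwise, pick a letter $z$ of level $j+1$. Replace it by two new letters $z'$ and $s$ of level $j$, which gives a graded alphabet $Z'$. Let $\theta':F(Z)\to F(Z')$ map $z$ to $[z',s]$ and fix the other letters. If $\eta'$ is an assignment of $Z'$, then $\eta'\circ\theta'$ is an assignment of $Z$, since $[E_j,E_j]\subseteq E_{j+1}$.

Conversely, let $\eta:F(Z)\to E$ be an assignment. Let
\[
 D=\{(g,h)\in E\times E\mid gE_{j+1}=hE_{j+1}\}\quad\text{and}\quad E'=D\rtimes\langle\sigma\rangle,
\]
where $\sigma$ has order two and swaps the coordinates. Define $E'_i=(D\cap(E_i\times E_i))\rtimes\langle\sigma\rangle$ for $i\le j$, and $E'_i=E_i\times E_i$ for $i>j$. These subgroups are normal. Moreover, $E'/E'_{j+1}\cong(E/E_{j+1})\times\langle\sigma\rangle$, so all successive quotients are abelian.

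Define an assignment $\eta'$ by $\eta'(z')=(\eta(z),1)$, $\eta'(s)=\sigma$, and $\eta'(y)=(\eta(y),\eta(y))$ for the other letters. We have $\eta'([z',s])=(\eta(z),\eta(z)^{-1})$. So $\eta'\circ\theta'$ takes its values in $D$, and its first coordinate is $\eta$. Thus $\ker(\eta'\circ\theta')\subseteq\ker\eta$.

This step decreases the sum of $3^{\mathrm{level}}$ over all letters. We repeat it until all levels are zero, and compose the morphisms.
\end{proof}

A subset of $F(Z)$ is \emph{rational} if it is the image of a regular language over $Z\cup Z^{-1}$.

\begin{proposition}\label{prop:transfer}
For every graded alphabet $Z$, there is an alphabet $A$ such that:
\begin{enumerate}
\item From a rational set $X\subseteq F(Z)$, one can compute a regular language $L\subseteq A^*$ such that $\{\eps\}$ is $\SOL_k$-separable from $L$ if and only if $1\notin\eta(X)$ for some assignment $\eta$.
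\item From a weighted set $W$ over $F(Z)$, one can compute a positive weighted set $W'$ over $A$ that is $\SOL_k$-countable if and only if some assignment counts $W$.
\end{enumerate}
\end{proposition}

\begin{proof}
Apply the morphism $\theta$ of Lemma~\ref{lem:graded}. We may then assume that $X$ and $W$ are over $F(B)$, and replace assignments by morphisms into finite groups of derived length at most $k$. Let $A$ consist of $B$ and a new letter $\bar b$ for each $b\in B$. Let $\kappa:F(A)\to F(B)$ fix $B$ and map $\bar b$ to $b^{-1}$.

For (1), take a regular language that represents $X$ and substitute $\bar b(b\bar b)^*$ for each $b^{-1}$. This defines $L$. Since $\kappa(L)=X$, the condition $1\notin\beta(X)$ implies $1\notin\beta(\kappa(L))$. Conversely, let $\beta$ be a morphism from $F(A)$ to a finite group. If $\beta(b\bar b)$ has order $n$, then $\beta(\bar b(b\bar b)^{n-1})=\beta(b)^{-1}$. Hence $\beta(X)\subseteq\beta(L)$, and $1\notin\beta(L)$ implies $1\notin\beta(X)$.

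For (2), let $(w,c)\in W$ and obtain $w^+\in A^*$ by writing $\bar b$ for each $b^{-1}$ in $w$. We put $(w^+,c)$ in $W'$. For each factorization $w^+=x\bar by$, we also put $(x\bar bb\bar by,c)$ in $W'$. The morphism $\kappa$ maps $W'$ onto $W$. So if $\beta$ counts $W$, then $\beta\circ\kappa$ counts $W'$.

Conversely, $\langle W'\rangle$ contains $(xb^{-1}\bar b^{-1}x^{-1},0)$ for each of these factorizations. Multiplying on the left by this element turns $x\bar by'$ into $xb^{-1}y'$. Treating the barred letters of $w^+$ from right to left, we obtain $(w,c)\in\langle W'\rangle$. So every morphism that counts $W'$ also counts $W$.
\end{proof}

\section{An undecidable problem on lattices}\label{sec:lattice}

Let $V=\Z^2\times\Z^2$. We use three subgroups of $V$:
\[
 V_0=V,\qquad V_1=\Z^2\times\{0\},\qquad V_2=\{0\}\times\Z^2 .
\]
Given a finite set $\Lambda$, let $M$ be the free abelian group with basis $\Lambda\times V$. The group $V$ acts on $M$ by translation, and we write $\gamma^v$ for the translate of $\gamma$ by $v$. A \emph{periodic form} is a group morphism $f:M\to\Z/2\Z$ that is invariant under $nV$ for some $n\ge1$.

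Given finite sets $\Gamma_0,\Gamma_1,\Gamma_2\subseteq M$, let $M_i$ be the subgroup generated by all $\gamma^v$ with $\gamma\in\Gamma_i$ and $v\in V_i$. We consider two disjoint sets of basis elements:
\begin{align*}
 \Yes&=\{e\in\Lambda\times V\mid e\in M_0+M_1+M_2\},\\
 \No&=\{e\in\Lambda\times V\mid f(e)=1\text{ for some periodic form $f$ that vanishes on }M_0+M_1+M_2\}.
\end{align*}

\begin{proposition}\label{prop:lattice}
There exist $\Lambda,\Gamma_0,\Gamma_1,\Gamma_2$ for which $\Yes$ and $\No$ are recursively inseparable.
\end{proposition}

The proof simulates a reversible machine. Reversibility is what turns a halting run into a periodic form.

\subsection{Affine machines}

An \emph{affine machine} has a finite set $S$ of states and a finite set $\Delta$ of rules. Its configurations are the elements of $S\times\Z^2$. A rule has the form
\begin{equation}\label{eq:rule}
 (s,Pz+p)\longrightarrow(t,Qz+r)\qquad(z\in\Z^2),
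\end{equation}
where $s,t\in S$, $p,r\in\Z^2$, and $P,Q$ are diagonal matrices with positive integer diagonal entries. A \emph{step} is a rule together with a value of $z$. The machine is \emph{reversible} if every configuration is the source of at most one step and the target of at most one step. There are three distinct special states $\mathit{in}$, $\mathit{acc}$ and $\mathit{rej}$. No rule enters $\mathit{in}$, and no rule leaves $\mathit{acc}$ or $\mathit{rej}$. A vector $z$ is \emph{accepted} if the run from $(\mathit{in},z)$ reaches the state $\mathit{acc}$, and \emph{rejected} if it reaches $\mathit{rej}$.

\begin{lemma}\label{lem:machine}
For some reversible affine machine, the sets of accepted and of rejected vectors are recursively inseparable.
\end{lemma}

\begin{proof}
Two-counter machines simulate Turing machines~\cite{Min}. So there is a deterministic one whose accepted and rejected initial counter values are recursively inseparable. We may assume that its initial state is never re-entered.

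Encode the counter values $(i,j)$ by the integer $2^i3^j$. Incrementing the first counter becomes $(s,z)\to(t,2z)$. Testing and decrementing it becomes the pair of rules $(s,2z)\to(t,z)$ and $(s,2z+1)\to(t',2z+1)$. The second counter is treated in the same way modulo $3$. We obtain deterministic rules of the form \eqref{eq:rule} in dimension one.

Number these rules $0,\dots,m-1$ and add a second coordinate, on which rule $i$ acts by $h\mapsto mh+i$. The target of a step now determines the rule, and therefore the step.
\end{proof}

\begin{lemma}\label{lem:periodic}
Let $z$ be rejected by a reversible affine machine. There is a set $C$ of configurations, invariant under translation by $n_0\Z^2$ for some $n_0\ge1$, such that:
\begin{enumerate}
\item $C$ contains $(\mathit{in},z)$ and no configuration with state $\mathit{acc}$;
\item the source of a step is in $C$ if and only if its target is in $C$.
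\end{enumerate}
\end{lemma}

\begin{proof}
Let $(s_0,z_0),\dots,(s_\ell,z_\ell)$ be the run, and let $P_i,Q_i$ be the matrices of its $i$-th rule. Define
\[
 L_0=(\det P_1\cdots\det P_\ell)\,\Z^2,\qquad L_i=Q_iP_i^{-1}L_{i-1}.
\]
Since diagonal matrices commute, we have $L_{i-1}\subseteq P_i\Z^2$. Hence each $L_i$ is a subgroup of finite index in $\Z^2$. Let $C_i=\{s_i\}\times(z_i+L_i)$. The $i$-th rule maps $C_{i-1}$ onto $C_i$.

Let $C=C_0\cup\dots\cup C_\ell$. It is invariant under some $n_0\Z^2$ and satisfies (1). By reversibility, a step with source in $C_{i-1}$ has its target in $C_i$, and a step with target in $C_i$ has its source in $C_{i-1}$, for $1\le i\le\ell$. No step leaves $C_\ell$ or enters $C_0$. This gives (2).
\end{proof}

\subsection{Proof of Proposition~\ref{prop:lattice}}

Take the machine of Lemma~\ref{lem:machine} and let $\Lambda=S\uplus\Delta$. We write $\langle\lambda;u,u'\rangle$ for the basis element $(\lambda,(u,u'))$. In the following definitions, $u$ ranges over $\{(1,0),(0,1)\}$ and $\tau$ over the rules, with the notation of \eqref{eq:rule}.
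\begin{itemize}
\item $\Gamma_0$ contains $\langle\mathit{acc};0,0\rangle$, the elements $\langle s;u,-u\rangle-\langle s;0,0\rangle$ for $s\in S$, and the elements $\langle\tau;Pu,-Qu\rangle-\langle\tau;0,0\rangle$.
\item $\Gamma_1$ contains the elements $\langle\tau;0,0\rangle-\langle s;p,0\rangle$.
\item $\Gamma_2$ contains the elements $\langle\tau;0,0\rangle-\langle t;0,r\rangle$.
\end{itemize}
We show that $\langle\mathit{in};z,0\rangle$ belongs to $\Yes$ when $z$ is accepted, and to $\No$ when $z$ is rejected. The proposition then follows from Lemma~\ref{lem:machine}.

\head{Accepted vectors.}
For each rule $\tau$ and each $y\in\Z^2$, we have, modulo $M_0+M_1+M_2$,
\[
 \langle s;Py+p,0\rangle\equiv\langle\tau;Py,0\rangle\equiv\langle\tau;0,Qy\rangle\equiv\langle t;0,Qy+r\rangle\equiv\langle t;Qy+r,0\rangle .
\]
Moreover, $\langle\mathit{acc};y,0\rangle\equiv0$. Following an accepting run from $z$ gives $\langle\mathit{in};z,0\rangle\equiv0$.

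\head{Rejected vectors.}
Let $\chi$ be the indicator function of the set $C$ from Lemma~\ref{lem:periodic}. For $s\in S$, define $f(\langle s;u,u'\rangle)=\chi(s,u+u')$. For a rule $\tau$, let $D=\{(Py,-Qy)\mid y\in\Z^2\}$ and define
\[
 f(\tau,v)=\begin{cases}
 \chi(s,u+p)&\text{if }v\in(u,0)+D,\\
 \chi(t,u'+r)&\text{if }v\in(0,u')+D,\\
 0&\text{if }v\notin(V_1+D)\cup(V_2+D).
 \end{cases}
\]
The vectors $u$ and $u'$ are unique when they exist, because $D$ meets $V_1$ and $V_2$ trivially. If both exist, then $u=Py$ and $u'=Qy$ for some $y$, and the two values agree by Lemma~\ref{lem:periodic}(2). So $f$ is well defined. By construction, it vanishes on $M_0$, $M_1$ and $M_2$, and $f(\langle\mathit{in};z,0\rangle)=1$.

It remains to check that $f$ is periodic. Let $n$ be $n_0$ times the product of the determinants of all matrices in all rules. For $u,u'\in\Z^2$, the vector $y=nQ^{-1}u'$ lies in $n_0\Z^2$, and
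\[
 (nu,nu')=(nu+Py,0)-(Py,-Qy).
\]
Thus $nV\subseteq n_0V_1+D$, and symmetrically $nV\subseteq n_0V_2+D$. So translation by $nV$ preserves $V_1+D$, $V_2+D$ and the values of $f$ on them. Hence $f$ is invariant under $nV$.\qed

\medskip
We fix these $\Lambda,\Gamma_0,\Gamma_1,\Gamma_2$ from now on. Given letters $x_1,\dots,x_4$ and $v\in V=\Z^4$, we write $x^v=x_1^{v_1}x_2^{v_2}x_3^{v_3}x_4^{v_4}$. For any other letter $b$, we write $b_v=x^vb(x^v)^{-1}$.

\section{Separation for derived length two}\label{sec:two}

We prove Proposition~\ref{prop:two}. Let $k=2$. The graded alphabet $Z$ has letters $x_1,\dots,x_4$ of level $0$ and the elements of $\Lambda$ as letters of level $1$.

For $\gamma=\sum_j n_j(\lambda_j,v_j)\in M$, let $\widehat\gamma\in F(Z)$ be the product of the words $((\lambda_j)_{v_j})^{n_j}$ in some fixed order. For $i=0,1,2$, let $H_i$ be the subgroup of $F(Z)$ generated by the words $\widehat\gamma$ with $\gamma\in\Gamma_i$ and the words $x^v$ with $v\in V_i$. It is finitely generated. With a basis element $e$, we associate the rational set
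\[
 X_e=\widehat e^{\,-1}H_1H_0H_2 .
\]
By Propositions~\ref{prop:transfer}(1) and~\ref{prop:lattice}, it suffices to prove the next lemma.

\begin{lemma}
If $e\in\Yes$, then $1\in\eta(X_e)$ for every assignment $\eta$. If $e\in\No$, then $1\notin\eta(X_e)$ for some assignment $\eta$.
\end{lemma}

\begin{proof}
Let $e\in\Yes$ and let $\eta:F(Z)\to E$ be an assignment. Both $E_1$ and $E/E_1$ are abelian. Hence $\gamma\mapsto\eta(\widehat\gamma)$ is a morphism from $M$ to $E_1$, and conjugation by $\eta(x^v)$ maps $\eta(\widehat\gamma)$ to $\eta(\widehat{\gamma^v})$. This morphism therefore maps $M_i$ into $\eta(H_i)$. As $e\in M_1+M_0+M_2$, we get $\eta(\widehat e)\in\eta(H_1H_0H_2)$.

Now let $e\in\No$, with a form $f$ invariant under $nV$. Let $\overline V=V/nV$ and let $\overline M$ be the $\Z/2\Z$-vector space with basis $\Lambda\times\overline V$. We denote images in $\overline V$ and $\overline M$ with a bar. The form $f$ factors through $\overline M$. Let $E=\overline M\rtimes\overline V$, with product $(m,v)(m',v')=(m+m'^{\,v},v+v')$, and let $E_1=\overline M$. The assignment $\eta$ maps $x_1,\dots,x_4$ to the standard generators of $\overline V$, and $\lambda$ to the basis vector $(\lambda,0)$ of $\overline M$.

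We have $\eta(\widehat\gamma)=(\overline\gamma,0)$. Since $\overline{M_i}$ is invariant under $\overline{V_i}$, it follows that $\eta(H_i)\subseteq\overline{M_i}\rtimes\overline{V_i}$. Suppose that $1\in\eta(X_e)$. Then $(\overline e,0)=(m_1,v_1)(m_0,v_0)(m_2,v_2)$ with $m_i\in\overline{M_i}$ and $v_i\in\overline{V_i}$. This forces $v_1+v_0=-v_2$, and so
\[
 \overline e=m_1+m_0^{v_1}+m_2^{-v_2}\in\overline{M_1}+\overline{M_0}+\overline{M_2}.
\]
This contradicts $f(e)=1$.
\end{proof}

\section{Membership for derived length at least three}\label{sec:three}

We prove Proposition~\ref{prop:three}. The previous section used a product of three subgroups, while a weighted set describes a single subgroup. We spend one more level of the derived series to merge them. The idea is to record the positions of the planes $V_1$ and $V_2$ with two markers, so that all relations become invariant under translation.

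\subsection{A translation-invariant ideal}

Let $\Lambda'=\Lambda\uplus\{y,y'\}$. Let $\Os$ be the polynomial ring over $\Z$ in the variables $X_{b,v}$, for $b\in\Lambda'$ and $v\in V$. The group $V$ acts on $\Os$ by translating indices, and we again write $p^v$ for a translate. We identify $M$ with the group of linear forms in the variables $X_{\lambda,v}$ with $\lambda\in\Lambda$. We abbreviate $Y_v=X_{y,v}$ and $Y'_v=X_{y',v}$.

Let $\Pi$ be the finite set consisting of the polynomials
\[
 \gamma\ \ (\gamma\in\Gamma_0),\qquad \gamma Y_0\ \ (\gamma\in\Gamma_1),\qquad \gamma Y'_0\ \ (\gamma\in\Gamma_2),
\]
together with $Y_v-Y_0$ for $v$ in the standard basis of $V_1$, and $Y'_v-Y'_0$ for $v$ in the standard basis of $V_2$. Let $J$ be the ideal generated by all translates of $\Pi$. For a basis element $e$ of $M$, let $p_e=eY_0Y'_0$.

For $n\ge1$, let $\Os_n$ be the quotient of $\Os$ by the relations $2=0$, $X_{b,v}^2=0$ and $X_{b,v}=X_{b,v'}$ for $v-v'\in nV$. It is a finite ring on which $V/nV$ acts.

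\begin{lemma}\label{lem:ideal}
If $e\in\Yes$, then $p_e\in J$. If $e\in\No$, there is an additive map $\varphi:\Os\to\Z/2\Z$ that factors through some $\Os_n$, is invariant under translation, vanishes on $J$ and on all monomials of degree at least four, and satisfies $\varphi(p_e)=1$.
\end{lemma}

\begin{proof}
For every $v\in V_1$, we have $Y_v-Y_0\in J$. If $\gamma\in\Gamma_1$, then $\gamma^vY_v\in J$, and so $\gamma^vY_0\in J$. Thus $M_1Y_0\subseteq J$. Likewise $M_2Y'_0\subseteq J$, and clearly $M_0\subseteq J$. This proves the first assertion.

Let $e\in\No$, with a form $f$ invariant under $nV$. For $u,w\in V$, let $o(u,w)$ be the unique point of $(u+V_1)\cap(w+V_2)$. Define
\[
 \varphi(X_{\lambda,v}Y_uY'_w)=f(\lambda,v-o(u,w))\qquad(\lambda\in\Lambda),
\]
and let $\varphi$ vanish on all other monomials. This map is invariant under translation and factors through $\Os_n$. Moreover, $\varphi(p_e)=f(e)=1$.

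It remains to show that $\varphi$ vanishes on $J$. There are three sorts of variables, indexed by $\Lambda$, $y$ and $y'$, and each polynomial of $\Pi$ is homogeneous in each sort. So it suffices to consider its multiples of degree one in each sort.
\begin{itemize}
\item For $\gamma\in\Gamma_0$, we have $\varphi(\gamma Y_uY'_w)=f(\gamma^{-o(u,w)})=0$.
\item For $\gamma\in\Gamma_1$, we have $\varphi(\gamma Y_0Y'_w)=f(\gamma^{-o(0,w)})=0$, because $o(0,w)\in V_1$.
\item For $v\in V_1$, we have $o(v,w)=o(0,w)$, so $\varphi$ vanishes on the multiples of $Y_v-Y_0$.
\end{itemize}
The cases of $\Gamma_2$ and of $Y'_v-Y'_0$ are symmetric.
\end{proof}

\subsection{The reduction}

Fix $k\ge3$. The graded alphabet $Z$ has letters $x_1,\dots,x_4$ of level $k-3$, the elements of $\Lambda'$ as letters of level $k-2$, and one letter $d$ of level $k-1$.

We associate a word $d[p]\in F(Z)$ with each $p\in\Os$. Substitute $b_v-1$ for each variable $X_{b,v}$ and expand the result as $\sum_jn_jg_j$, where each $g_j$ is a product of words $b_v$ taken in some fixed order. Then let
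\[
 d[p]=\prod_j(g_jdg_j^{-1})^{n_j}.
\]
For a basis element $e$, the weighted set $W_e$ has $q=2$. It gives weight $1$ to the word $d[p_e]$, and weight $0$ to the words
\[
 x_i\ \ (1\le i\le4),\qquad b\ \ (b\in\Lambda'),\qquad[x_i,d]\ \ (1\le i\le4),\qquad d[p]\ \ (p\in\Pi).
\]
By Propositions~\ref{prop:transfer}(2) and~\ref{prop:lattice}, the next two lemmas prove Proposition~\ref{prop:three}.

\begin{lemma}
If $e\in\Yes$, then no assignment counts $W_e$.
\end{lemma}

\begin{proof}
Let $\eta:F(Z)\to E$ be an assignment. We write the abelian group $N=E_{k-1}$ additively and let $\delta=\eta(d)$. The group $F(Z)$ acts on $N$ through $\eta$, by conjugation.

The subgroup $E_{k-2}$ acts through its abelian quotient $E_{k-2}/E_{k-1}$. Hence the actions of the words $b_v$ commute. Letting $X_{b,v}$ act as $b_v-1$ makes $N$ an $\Os$-module, in which $\eta(d[p])=p\cdot\delta$. The elements $\eta(x_i)$ commute modulo $E_{k-2}$. Therefore $x^vb_w(x^v)^{-1}$ and $b_{v+w}$ have the same image modulo $E_{k-1}$, which gives
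\begin{equation}\label{eq:shift}
 x^v\cdot(p\cdot a)=p^v\cdot(x^v\cdot a)\qquad(v\in V,\ p\in\Os,\ a\in N).
\end{equation}

Let $H\le E$ be generated by the images of the words of weight zero, and let $N_0=H\cap N$. The subgroup $N_0$ is stable under the letters $x_i$ and $b$ and under their inverses, so it is an $\Os$-submodule. It contains $\eta([x_i,d])=x_i\cdot\delta-\delta$ for each $i$. Consequently, it contains $x^v\cdot\delta-\delta$ for each $v$. For $p\in\Pi$, it contains $p\cdot\delta$, and so by \eqref{eq:shift} it contains
\[
 p^v\cdot\delta=x^v\cdot(p\cdot\delta)-p^v\cdot(x^v\cdot\delta-\delta).
\]
Thus $J\cdot\delta\subseteq N_0$. By Lemma~\ref{lem:ideal}, we get $\eta(d[p_e])=p_e\cdot\delta\in H$. So a word of weight one and a word of weight zero have the same image, and $\eta$ does not count $W_e$.
\end{proof}

\begin{lemma}
If $e\in\No$, then some assignment counts $W_e$.
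\end{lemma}

\begin{proof}
Take $\varphi$ and $n$ from Lemma~\ref{lem:ideal}, and let $\overline V=V/nV$. Let $U$ be the group of units of $\Os_n$ generated by the elements $1+X_{b,v}$. The group $G=U\rtimes\overline V$ acts on the additive group of $\Os_n$, with $U$ acting by multiplication and $\overline V$ by translation. Let $E=\Os_n\rtimes G$, filtered by
\[
 E_0=\dots=E_{k-3}=E,\qquad E_{k-2}=\Os_n\rtimes U,\qquad E_{k-1}=\Os_n .
\]
The assignment $\eta$ maps $x_1,\dots,x_4$ to the standard generators of $\overline V$. It maps $b$ to $1+X_{b,0}\in U$, and $d$ to the constant polynomial $1\in\Os_n$. Then $\eta(d[p])$ is the image of $p$ in $\Os_n$, and $\eta([x_i,d])$ is trivial.

Let $I$ be the ideal of $\Os_n$ generated by all translates of $\Pi\cup\{p_e\}$. It is stable under $G$, and $\eta$ maps all words of $W_e$ into the subgroup $I\rtimes G$. Let $a\in I$ and let $X$ be a variable. Then $Xa$ is the image of an element of $J$ plus monomials of degree at least four, so $\varphi(Xa)=0$. Hence the restriction of $\varphi$ to $I$ is invariant under $U$. It is also invariant under $\overline V$.

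It follows that $(a,g)\mapsto\varphi(a)$ is a morphism from $I\rtimes G$ to $\Z/2\Z$. It maps the image of each word of $W_e$ to its weight. Therefore $\eta$ counts $W_e$.
\end{proof}

\section{Conclusion}

For a group prevariety $\Gs$, the decidability of $\SF(\Gs)$ is a single question: membership, separation and covering are all equivalent to $\Gs$-counting. Counting can be strictly easier than $\Gs$-separation, as the metabelian groups show. Along the derived series, separation by group languages becomes undecidable at length two, and the star-free closure becomes undecidable at length three.

Our undecidability proofs use the bound on the derived length in an essential way, and they say nothing about the class of all solvable groups. For that class, Corollary~\ref{cor:closure} reduces covering for the star-free closure to the computation of pro-solvable closures of finitely generated subgroups, a problem discussed in~\cite{MST}. We have not tried to minimize the alphabets in Theorem~\ref{thm:sol}. It would be interesting to know exactly which group laws give a decidable counting problem.

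\end{document}
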